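\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dis}{\mathbf{1}_{\{\sigma_a\neq\sigma_b\}}}

\title{\textbf{\Large Opposite Spins Cancel:\\ A Theorem on Glauber Dynamics and Peres's Monotonicity Conjecture for Rank-One Ferromagnets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Peres conjectured that the relaxation time of Glauber dynamics for the zero-field ferromagnetic Ising model increases with each coupling. We prove this for the inhomogeneous Curie--Weiss model, $J_{ij}=w_iw_j$, for any number of spins and any weights. The relaxation time increases with every weight, with the inverse temperature, and when any single coupling is raised. The proof rests on a criterion, valid on every graph, that compares a ferromagnet with the smaller system obtained by forcing two spins to disagree. The criterion also covers mean-field blocks attached to an arbitrary ferromagnet. The conjecture for general graphs is not settled here.
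\end{abstract}

\section{Introduction}
\label{sec:intro}

Strengthening an interaction in an Ising ferromagnet makes its spins more correlated in equilibrium. This is the second Griffiths inequality. Does it also make the system slower to reach equilibrium? In particular, does cooling always slow down the Glauber dynamics?

Peres conjectured that it does, in the sense that the relaxation time is an increasing function of every coupling. The conjecture was recorded by Nacu (2003), and it is Question 2 among the open problems of Levin, Peres, and Wilmer (2009, p.~299). We know of two families for which the literature confirms it: cycles (Nacu, 2003), and complete graphs with all couplings equal (Kargin, 2011). In both, the eigenvalue problem on $2^n$ configurations reduces to an explicit one of dimension about $n$. Our argument needs no such reduction.

\paragraph{Opposite spins cancel.} Condition two spins $a$ and $b$ to disagree. They then act as a single spin whose coupling to any third spin $c$ is the difference $J_{ac}-J_{bc}$. Denote the resulting couplings by $J^{ab}$. Theorem \ref{thm:merge} in Section \ref{sec:merge} shows that, for any ferromagnet,
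\[
\trel(J^{ab})\le \trel(J)\quad\Longrightarrow\quad \text{raising $J_{ab}$ raises }\trel .
\]
The system $J^{ab}$ has one spin fewer than $J$. Monotonicity can therefore be proved by induction in any family that is suitably closed under this operation.

\paragraph{Applications.} We carry out the induction in two settings.

\paragraph{\emph{Rank-one ferromagnets.}} Section \ref{sec:rankone} contains our main result. Each spin has a weight $w_i\geq 0$, and the couplings are $J_{ij}=w_iw_j$. Proposition \ref{prop:rankone} shows that the relaxation time increases with the weight vector. It also shows that, when the weights are positive, all $\binom n2$ partial derivatives in Peres's conjecture are strictly positive. The result is exact and holds at every temperature. Even for equal weights, only the sum of these derivatives had been signed before.

\paragraph{\emph{Cliques in larger graphs.}} Section \ref{sec:cliques} goes beyond rank one. Proposition \ref{prop:hanging} allows an arbitrary ferromagnet to be attached to a rank-one system at its heaviest spin. Proposition \ref{prop:row} allows one spin to be joined to a clique by freely chosen couplings, each no larger than that of the clique.

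\section{Opposite Spins Cancel}
\label{sec:merge}

Let $V$ be a finite nonempty set, and let $J=(J_{ij})$ be real couplings indexed by unordered pairs of distinct elements of $V$. The zero-field Ising measure on $\{-1,+1\}^V$ is
\[
\mu_J(\sigma)\propto \exp\Big(\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j\Big),
\]
and $\E_J$ is its expectation. We call $J$ \emph{ferromagnetic} if all $J_{ij}\ge0$. A ferromagnetic $J$ is \emph{connected} if the pairs with $J_{ij}>0$ form a connected graph on $V$. Monotonicity is meant in the weak sense unless we say ``strictly,'' and vectors are ordered coordinatewise.

In the \emph{heat-bath Glauber dynamics}, each spin is resampled at rate one from its conditional law given the others. With $P_ig\equiv\E_J[g\mid (\sigma_j)_{j\ne i}]$, the generator is $L=\sum_i(P_i-I)$. The spectral gap and the relaxation time are
\begin{equation}
\label{e:gap}
\lambda(J)\equiv\min_{g\text{ nonconstant}}\frac{\sum_{i}\E_J[(g-P_ig)^2]}{\Var_J(g)},
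\qquad \trel(J)\equiv\frac1{\lambda(J)}.
\end{equation}
Reversing the signs of a set of spins changes the signs of the couplings between that set and its complement. It does not change $\lambda$.

For distinct $a,b\in V$, define the \emph{merged couplings} $J^{ab}$ on $V\setminus\{b\}$ by
\[
J^{ab}_{ac}\equiv J_{ac}-J_{bc},\qquad J^{ab}_{cd}\equiv J_{cd}\qquad\text{for }c,d\notin\{a,b\}.
\]
Under $\mu_J(\,\cdot\mid\sigma_a\ne\sigma_b)$, the spins other than $b$ have law $\mu_{J^{ab}}$. The couplings $J^{ab}$ need not be ferromagnetic, and they do not depend on $J_{ab}$. We have $\lambda(J^{ab})=\lambda(J^{ba})$, since the two systems differ by relabeling and reversing one spin.

\begin{theorem}
\label{thm:merge}
Let $J$ be ferromagnetic, and let $a\ne b$ satisfy $\trel(J^{ab})\le\trel(J)$. With the other couplings held fixed, the relaxation time is an increasing function of the coupling between $a$ and $b$ on $[J_{ab},\infty)$. If $J$ is connected, then $\trel$ is differentiable at $J$ and
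\[
\frac{\partial \trel}{\partial J_{ab}}(J)>0.
\]
\end{theorem}

Appendix \ref{app:proofs} contains the proofs for this section. The idea is as follows. Raising $J_{ab}$ takes probability away from the event $\{\sigma_a\ne\sigma_b\}$. This lowers the Rayleigh quotient of the slowest eigenfunction if that event carries more than its share of the numerator in \eqref{e:gap}. To show that it does, we apply the Poincar\'e inequality of the merged system.

The difficulty is that an update of the merged spin flips $a$ and $b$ at once, which the original dynamics cannot do. Splitting this move into two single flips would lose a constant factor, and we cannot afford any loss. But the slowest eigenfunction can be chosen increasing, and the two flips go in opposite directions. Their effects therefore offset each other, and the joint move costs no more than the costlier of the two single moves.

Our inductions change several couplings at once. They also have to establish the hypothesis of Theorem \ref{thm:merge} along the way. The following version serves both purposes.

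\begin{lemma}
\label{lem:path}
Let $J(t)$, $t\in[0,1]$, be a continuously differentiable, increasing path of ferromagnetic couplings. Let $\Lambda$ be a number such that $\lambda(J(t)^{ab})\ge\Lambda$ for every $t$ and every pair $\{a,b\}$ whose coupling is not constant along the path. If $\lambda(J(0))\le\Lambda$, then $t\mapsto\lambda(J(t))$ is decreasing.
\end{lemma}

Two ingredients of the proofs come from earlier work. The existence of an increasing eigenfunction is due to Peres and appears in Nacu (2003, Section 2). We also bound the numerator of \eqref{e:gap} under one measure by using the conditional expectations of another. This is the concavity of the heat-bath Dirichlet form in the measure, which underlies the localization arguments of Eldan, Koehler, and Zeitouni (2022). The additional step here is the lossless treatment of the merged spin.

The hypothesis of Theorem \ref{thm:merge} is sufficient but not necessary; see Example \ref{ex:path} in Appendix \ref{app:examples}. Nor should one expect every measure of speed to be monotone. Shirai (2010) shows that the expected value of a spin at a fixed time, starting from all plus, need not increase with the couplings.

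\section{Rank-One Ferromagnets}
\label{sec:rankone}

\paragraph{Model.} For $w\in\R^n$, let $J(w)$ be the couplings $J_{ij}=w_iw_j$ on $\{1,\dots,n\}$, so that
\[
\mu_{J(w)}(\sigma)\propto\exp\Big(\tfrac12\big(\textstyle\sum_i w_i\sigma_i\big)^2\Big).
\]
Write $\lambda(w)$ and $\trel(w)$ for the gap and the relaxation time. Equal weights give the Curie--Weiss model. General nonnegative weights give the inhomogeneous Curie--Weiss model, which is closely related to the annealed Ising model on generalized random graphs (Dommers et al., 2016). When the weights differ, the magnetization is in general not a Markov chain.

\paragraph{Merging.} Since $w_aw_c-w_bw_c=(w_a-w_b)w_c$, the merged system $J(w)^{ab}$ is again of rank one. Reversing spin $a$ if necessary, we obtain the following rule:
\begin{equation}
\label{e:rule}
\lambda\big(J(w)^{ab}\big)=\lambda(\tilde w),\quad\text{where $\tilde w$ is $w$ with $w_b$ deleted and $w_a$ replaced by $|w_a-w_b|$.}
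\end{equation}

\paragraph{Monotonicity.} By \eqref{e:rule}, merging removes one weight and produces none larger than the two it started with. This is the closure property that the induction needs.

\begin{proposition}
\label{prop:rankone}
Let $n\ge1$.
\begin{enumerate}
\item If $0\le w\le w'$ in $\R^n$, then $\trel(w)\le\trel(w')$.
\item Let $w\ge0$ and $a\ne b$. With the other couplings held at $J(w)$, the relaxation time is increasing in $J_{ab}$ on $[w_aw_b,\infty)$. If all weights are positive, then $\partial\trel/\partial J_{ab}>0$ at $J(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove part 1 by induction on $n$. For $n=1$ there are no couplings and nothing to prove. Let $n\ge2$. Label the spins so that $w'_1\ge\dots\ge w'_n$, and put
\[
\Lambda\equiv\lambda(w'_1,\dots,w'_{n-1}).
\]

Take any $v$ with $0\le v\le w'$ and any $a<b$. Form $\tilde v$ as in \eqref{e:rule}, and renumber the spins $b+1,\dots,n$ as $b,\dots,n-1$. We have $|v_a-v_b|\le\max\{v_a,v_b\}\le w'_a$, and $v_j\le w'_j\le w'_{j-1}$ for $j>b$. Hence $\tilde v\le(w'_1,\dots,w'_{n-1})$, and the induction hypothesis gives
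\begin{equation}
\label{e:closure}
\lambda\big(J(v)^{ab}\big)\ge\Lambda\qquad\text{for all $0\le v\le w'$ and all $a\ne b$.}
\end{equation}

For $0\le v\le w'$, the path $t\mapsto J(v+t(w'-v))$ is smooth and increasing. By \eqref{e:closure} and Lemma \ref{lem:path},
\begin{equation}
\label{e:implication}
\lambda(v)\le\Lambda\quad\Longrightarrow\quad\lambda(w')\le\lambda(v).
\end{equation}

First take $v=(w'_1,\dots,w'_{n-1},0)$. Spin $n$ is then isolated. Using test functions that do not depend on it in \eqref{e:gap} gives $\lambda(v)\le\Lambda$, so \eqref{e:implication} yields
\begin{equation}
\label{e:corner}
\lambda(w')\le\Lambda .
\end{equation}
Now consider $w$. If $\lambda(w)\le\Lambda$, then $\lambda(w')\le\lambda(w)$ by \eqref{e:implication}. If $\lambda(w)>\Lambda$, the same inequality follows from \eqref{e:corner}. This proves part 1.

For part 2, apply \eqref{e:closure} and \eqref{e:corner} with $v=w'=w$. They give $\lambda(J(w)^{ab})\ge\lambda(w)$, so Theorem \ref{thm:merge} applies. When all weights are positive, $J(w)$ is connected.
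\end{proof}

\begin{corollary}
\label{cor:temperature}
For $n\ge2$ and positive weights $w$, the relaxation time for the couplings $\beta w_iw_j$ is strictly increasing in $\beta>0$.
\end{corollary}

This follows from part 2, applied at $\sqrt\beta\,w$, and the chain rule. Part 1 also shows that adding a spin of any weight cannot speed up the dynamics, since the new weight can be raised from zero.

Kargin (2011) proved monotonicity in $\beta$ for equal weights by differentiating the transition matrix of the magnetization chain. Proposition \ref{prop:rankone} allows arbitrary weights and signs each derivative separately. Kargin's theorem is stated with a uniform external field, but its proof uses a symmetry of the eigenfunction that requires the field to vanish. The restriction to zero field is necessary: Example \ref{ex:field} in Appendix \ref{app:examples} shows that monotonicity fails for four spins in a strong uniform field.

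\section{Cliques in Larger Graphs}
\label{sec:cliques}

The proof of Proposition \ref{prop:rankone} uses the form of the couplings only to identify the merged systems. We now apply it to two families that are not of rank one.

\subsection{Hanging blocks}

Fix arbitrary ferromagnetic couplings $K$ on a finite set $U$ that contains a spin labeled $1$. Add new spins $2,\dots,n$. For $w\in\R^n$, let $J_K(w)$ consist of the couplings $K$ within $U$, the couplings $w_iw_j$ within $\{1,\dots,n\}$, and no others. Thus a rank-one block hangs from $U$ at spin $1$.

\begin{proposition}
\label{prop:hanging}
If $0\le w\le w'$ and $w'_1=\max_iw'_i$, then $\trel(J_K(w))\le\trel(J_K(w'))$. Moreover, the conclusions of Theorem \ref{thm:merge} hold at $J_K(w')$ for every pair of spins in $\{1,\dots,n\}$.
\end{proposition}

The proof is in Appendix \ref{app:proofs}. The condition on $w'_1$ ensures that merging never gives spin $1$ a weight above $w'_1$. It holds automatically when the weights are equal. Therefore, if a clique with a common coupling meets the rest of a ferromagnet in a single vertex, the relaxation time of the whole system increases with that coupling and with the size of the clique. Applying this to one clique at a time gives the following.

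\begin{corollary}
\label{cor:windmill}
For a graph formed by any number of cliques, of any sizes, glued at one common vertex, the relaxation time is increasing in the inverse temperature.
\end{corollary}

Peres and Winkler (2013, Section 3.1) also study subgraphs that meet the rest of the graph in one vertex. They compare mixing on the subgraph alone with mixing on it when the rest of the graph is present. Proposition \ref{prop:hanging} concerns the spectral gap, and it compares different strengths of interaction within the block.

\subsection{One spin with arbitrary couplings}

Fix $\beta>0$. For $h\in[0,\beta]^n$, let $J_n[h]$ consist of a clique on $\{1,\dots,n\}$ with common coupling $\beta$, together with a spin $0$ whose coupling to spin $i$ is $h_i$.

\begin{proposition}
\label{prop:row}
The relaxation time $\trel(J_n[h])$ is increasing in $h\in[0,\beta]^n$.
\end{proposition}

\begin{proof}
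We use induction on $n$; the case $n=0$ is trivial. Let $n\ge1$, and let $\Lambda$ be the gap of the clique on $n$ spins, so that $\Lambda=\lambda(J_{n-1}[(\beta,\dots,\beta)])$. For any $h\in[0,\beta]^n$ and $a\in\{1,\dots,n\}$, the merged system $J_n[h]^{a0}$ is a relabeling of $J_{n-1}[(\beta-h_c)_{c\ne a}]$. By the induction hypothesis its gap is at least $\Lambda$.

Let $h\le h'$. Since spin $0$ is isolated in $J_n[0]$, we have $\lambda(J_n[0])\le\Lambda$. Lemma \ref{lem:path} on the segment from $0$ to $h$ gives $\lambda(J_n[h])\le\Lambda$. A second application, on the segment from $h$ to $h'$, gives $\lambda(J_n[h'])\le\lambda(J_n[h])$.
\end{proof}

In particular, deleting an edge from a complete graph never slows the dynamics, at any temperature. The same is true of deleting any set of edges that share an endpoint.

\section{Conclusion}
\label{sec:conclusion}

We have shown that Peres's conjectured inequality holds at every rank-one ferromagnet, and for the cliques of Section \ref{sec:cliques}. We have not proved it for arbitrary graphs. Our method works when the interactions of the two merged spins largely cancel. For adjacent spins on a square lattice they do not cancel at all, and the merged spin has more neighbors than either original spin. Such graphs would need a different lower bound in Lemma \ref{lem:key} below.

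\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{example}{section}

\section{Proofs}
\label{app:proofs}

A function $f$ is \emph{odd} if $f(-\sigma)=-f(\sigma)$. Odd functions have mean zero under every zero-field Ising measure. Let $\sigma^{i\pm}$ be $\sigma$ with spin $i$ set to $\pm1$, and let $\nabla_ig(\sigma)\equiv g(\sigma^{i+})-g(\sigma^{i-})$.

The first lemma is a Perron--Frobenius argument. Its existence statement is essentially Peres's (Nacu, 2003); we give the proof for completeness.

\begin{lemma}
\label{lem:eigen}
If $J$ is ferromagnetic, there is an odd increasing $f$ with $-Lf=\lambda(J)f$ and $\E_J[f^2]=1$. If $J$ is connected, then $\nabla_if>0$ everywhere for every $i$, and $\lambda(J)$ is a simple eigenvalue of $-L$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(J)$. Let $p_i(\sigma)\in(0,1)$ be the conditional probability that spin $i$ is $+1$ given the other spins. Fix $c\ne i$ and put $p^\pm=p_i(\sigma^{c\pm})$. Then $p^+\ge p^-$, with strict inequality if $J_{ic}>0$. For any $g$,
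\begin{equation}
\label{e:gradient}
\nabla_cP_ig(\sigma)=p^+\,\nabla_cg(\sigma^{i+})+(1-p^+)\,\nabla_cg(\sigma^{i-})+(p^+-p^-)\,\nabla_ig(\sigma^{c-}).
\end{equation}
Also $\nabla_iP_ig=0$. So each $P_i$ maps increasing functions to increasing functions, and so does $e^{tL}=e^{-t|V|}\exp(t\sum_iP_i)$.

Let $g_0$ be an eigenfunction of $-L$ for $\lambda$. For all large $M$, the function $g=g_0+M\sum_i\sigma_i$ is increasing, has mean zero, and is not orthogonal to $g_0$. As $t\to\infty$, $e^{\lambda t}e^{tL}g$ converges to the projection $g_1$ of $g$ on the $\lambda$-eigenspace. Thus $g_1$ is an increasing, nonconstant eigenfunction. Since $L$ commutes with reversing all spins, $g_1(\sigma)-g_1(-\sigma)$ lies in the same eigenspace. It is odd and increasing, and it is positive at the all-plus configuration. Normalizing it gives $f$.

Now let $J$ be connected, and let $g$ be any increasing solution of $-Lg=\lambda g$. We claim that $g=0$ if $\nabla_cg(\sigma)=0$ for some $c$ and $\sigma$. Apply $\nabla_c$ to the identity $\sum_iP_ig=(|V|-\lambda)g$ at $\sigma$. The right side vanishes, so every term on the right of \eqref{e:gradient} vanishes, for every $i\ne c$. The first two terms show that $\nabla_cg$ vanishes at each configuration adjacent to $\sigma$. By iteration, it vanishes everywhere. The third term shows that $\nabla_ig$ vanishes somewhere whenever $J_{ic}>0$. By connectedness $g$ is constant, and hence zero. This proves the claim.

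The claim gives $\nabla_if>0$ everywhere. For any $g$ in the $\lambda$-eigenspace, let $r=\min_{i,\sigma}\nabla_ig(\sigma)/\nabla_if(\sigma)$. Then $g-rf$ is increasing and has a vanishing difference, so $g=rf$.
\end{proof}

Given ferromagnetic $J$, take $f$ from Lemma \ref{lem:eigen} and set
\[
z_i\equiv P_if,\qquad W\equiv\sum_{i\in V}(f-z_i)^2-\lambda(J)f^2 .
\]
Each $z_i$ is increasing and does not depend on $\sigma_i$. The eigenvalue equation gives $\E_J[W]=0$. We will twice use the least-squares property of conditional expectation: under any Ising measure, with $P_i$ taken for that measure,
\begin{equation}
\label{e:ls}
\E[(g-P_ig)^2]\le\E[(g-z)^2]\qquad\text{for every $z$ that does not depend on $\sigma_i$.}
\end{equation}

\begin{lemma}
\label{lem:key}
For ferromagnetic $J$ and $a\ne b$,
\[
\E_J\big[W\dis\big]\ge\big(\lambda(J^{ab})-\lambda(J)\big)\,\E_J\big[f^2\dis\big].
\]
The inequality is strict if $J$ is connected.
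\end{lemma}

\begin{proof}
Write configurations as $(\sigma_a,\sigma_b,\eta)$. Identify $(\tau,-\tau,\eta)$ with the configuration $(\tau,\eta)$ of the merged system. Define
\[
F(\tau,\eta)\equiv f(\tau,-\tau,\eta),\qquad Z_c(\tau,\eta)\equiv z_c(\tau,-\tau,\eta)\quad\text{for }c\notin\{a,b\}.
\]
Then $F$ is odd, and $Z_c$ does not depend on $\eta_c$. We construct a function $Z(\eta)$ such that, at every configuration with $\sigma_a\ne\sigma_b$,
\begin{equation}
\label{e:pointwise}
(F-Z)^2\le\max\big\{(f-z_a)^2,\,(f-z_b)^2\big\}.
\end{equation}

Fix $\eta$, and let $x=f(+,-,\eta)$ and $y=f(-,+,\eta)$.

Suppose first that $x\ge y$. Put $x'=z_a(+,-,\eta)$ and $y'=z_a(-,+,\eta)$. Since $x'$ is a weighted average of $x$ and $f(-,-,\eta)$, we have $x'\le x$. Since $y'$ is a weighted average of $y$ and $f(+,+,\eta)$, we have $y\le y'$. Finally $x'\le y'$, because $z_a$ does not depend on $\sigma_a$ and is increasing in $\sigma_b$. These inequalities show that $Z(\eta)\equiv\max\{x',y\}$ satisfies
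\[
x'\le Z(\eta)\le x\qquad\text{and}\qquad y\le Z(\eta)\le y'.
\]
So $(F-Z)^2\le(f-z_a)^2$ for both values of $\tau$.

Suppose instead that $x<y$. Put $x''=z_b(+,-,\eta)$ and $y''=z_b(-,+,\eta)$. The same reasoning gives $x\le x''$, $y''\le y$, and $y''\le x''$. Then $Z(\eta)\equiv\max\{x,y''\}$ lies in both $[x,x'']$ and $[y'',y]$. So $(F-Z)^2\le(f-z_b)^2$ for both values of $\tau$. This establishes \eqref{e:pointwise}.

Since $F$ has mean zero under $\mu_{J^{ab}}$, we can apply \eqref{e:gap}, \eqref{e:ls}, and \eqref{e:pointwise} in turn:
\begin{align*}
\lambda(J^{ab})\,\E_J\big[f^2\mid\sigma_a\ne\sigma_b\big]
&=\lambda(J^{ab})\Var_{J^{ab}}(F)\\
&\le\E_{J^{ab}}\Big[(F-Z)^2+\sum_{c\notin\{a,b\}}(F-Z_c)^2\Big]\\
&\le\E_J\Big[\sum_{i\in V}(f-z_i)^2\ \Big|\ \sigma_a\ne\sigma_b\Big].
\end{align*}
Subtract $\lambda(J)\E_J[f^2\mid\sigma_a\ne\sigma_b]$ and multiply by $\mu_J(\sigma_a\ne\sigma_b)$ to obtain the stated inequality.

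If $J$ is connected, then $(f-z_a)^2$ and $(f-z_b)^2$ are positive everywhere by Lemma \ref{lem:eigen}. Their maximum is then smaller than their sum, so the last inequality in the display is strict.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Fix a ferromagnetic $J$, with $f$, $z_i$, and $W$ as above. For any couplings $J'$ on $V$, the odd function $f$ has mean zero under $\mu_{J'}$. By \eqref{e:gap} and \eqref{e:ls},
\begin{equation}
\label{e:envelope}
\lambda(J')\le R(J')\equiv\frac{\sum_i\E_{J'}[(f-z_i)^2]}{\E_{J'}[f^2]}=\lambda(J)+\frac{\E_{J'}[W]}{\E_{J'}[f^2]},
\end{equation}
with equality at $J'=J$. Here $f$, $z_i$, and $W$ are held fixed as $J'$ varies, so $R$ is smooth. Because $\E_J[W]=0$ and $\E_J[f^2]=1$,
\begin{equation}
\label{e:derivative}
\frac{\partial R}{\partial J'_{ab}}(J)=\E_J[W\sigma_a\sigma_b]=-2\,\E_J\big[W\dis\big].
\end{equation}

Let $\gamma(t)=\lambda(J(t))$, which is continuous, and let $D^+$ denote the upper right derivative. For $t<1$, apply \eqref{e:envelope}, \eqref{e:derivative}, and Lemma \ref{lem:key} at $J=J(t)$. Pairs with constant coupling contribute nothing, and $\lambda(J(t)^{ab})\ge\Lambda$ for the others. Hence
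\begin{equation}
\label{e:gronwall}
D^+\gamma(t)\le2\sum_{\{a,b\}}\dot J_{ab}(t)\,\big(\gamma(t)-\Lambda\big)\,\E_{J(t)}\big[f^2\dis\big]\le C\,u(t),
\end{equation}
where $u(t)\equiv\max\{\gamma(t)-\Lambda,0\}$ and $C\equiv2\max_t\sum_{\{a,b\}}\dot J_{ab}(t)$.

We have $D^+u\le\max\{D^+\gamma,0\}\le Cu$. A continuous function whose upper right derivative is nowhere positive is decreasing, so $e^{-Ct}u(t)$ is decreasing. Since $u(0)=0$ and $u\ge0$, it follows that $u$ vanishes identically. Then \eqref{e:gronwall} gives $D^+\gamma\le0$, so $\gamma$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:merge}]
For any $s>0$, consider the path that raises the coupling between $a$ and $b$ linearly from $J_{ab}$ to $J_{ab}+s$. The merged system is $J^{ab}$ all along the path. Lemma \ref{lem:path} with $\Lambda=\lambda(J^{ab})$ gives the first statement.

If $J$ is connected, then $\lambda(J)$ is a simple eigenvalue by Lemma \ref{lem:eigen}, so $\lambda$ is smooth near $J$. By \eqref{e:envelope}, $R-\lambda$ has a minimum at $J$, so $R$ and $\lambda$ have the same derivatives there. By \eqref{e:derivative} and the strict case of Lemma \ref{lem:key},
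\[
\frac{\partial\lambda}{\partial J_{ab}}(J)=-2\,\E_J\big[W\dis\big]<0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hanging}]
We use induction on $n$, with $K$ fixed. For $n=1$, $J_K(w)=K$ does not depend on $w$. Let $n\ge2$. Since $w'_1$ is the largest weight, we can relabel the new spins so that $w'_1\ge\dots\ge w'_n$. Put $\Lambda\equiv\lambda(J_K(w'_1,\dots,w'_{n-1}))$.

Let $0\le v\le w'$ and $1\le a<b\le n$. Spin $b$ has no coupling to $U\setminus\{1\}$. So $J_K(v)^{ab}$ consists of $K$ and a rank-one block in which $b$ is deleted and $a$ has weight $v_a-v_b$. If this weight is negative and $a\ne1$, reverse spin $a$. If it is negative and $a=1$, reverse all the remaining new spins. In either case $K$ and the gap are unchanged, and the weight becomes $|v_a-v_b|$. After renumbering, the weight vector is at most $(w'_1,\dots,w'_{n-1})$, as in the proof of Proposition \ref{prop:rankone}. The induction hypothesis gives
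\[
\lambda\big(J_K(v)^{ab}\big)\ge\Lambda .
\]

Only couplings within the block change along the segment from $v$ to $w'$. Lemma \ref{lem:path} therefore shows that $\lambda(J_K(v))\le\Lambda$ implies $\lambda(J_K(w'))\le\lambda(J_K(v))$. The choice $v=(w'_1,\dots,w'_{n-1},0)$ isolates spin $n$ and yields $\lambda(J_K(w'))\le\Lambda$. Hence $\lambda(J_K(w'))\le\lambda(J_K(w))$, whether or not $\lambda(J_K(w))\le\Lambda$.

Finally, $\lambda(J_K(w')^{ab})\ge\Lambda\ge\lambda(J_K(w'))$, which is the hypothesis of Theorem \ref{thm:merge}.
\end{proof}

\section{Examples}
\label{app:examples}

\subsection{The hypothesis of Theorem \ref{thm:merge}}

\begin{example}
\label{ex:path}
Take four spins with $J_{12}=J_{34}=\beta>0$ and all other couplings zero. The system consists of two independent pairs, and $\lambda(J)=1-\tanh\beta$. Up to reversing a spin, $J^{23}$ is a path of three spins with both couplings equal to $\beta$. On this path $-L$ preserves linear functions, and one of its eigenvalues there is $1-\sqrt{\tanh\beta\,\tanh2\beta}$. So $\lambda(J^{23})<\lambda(J)$, and the hypothesis of Theorem \ref{thm:merge} fails. The relaxation time nevertheless increases with $J_{23}$, by Nacu's (2003) theorem for cycles and continuity in the couplings. \hfill$\diamond$
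\end{example}

\subsection{The role of zero field}

\begin{example}
\label{ex:field}
Take four spins with all couplings equal to $\beta$, and multiply the Gibbs weights by $\exp(H\sum_i\sigma_i)$. The number $k$ of minus spins is a birth-and-death chain. Its birth rates are $(4-k)q_k$ for $0\le k\le3$, and its death rates are $k(1-q_{k-1})$ for $1\le k\le4$, where
\[
q_j=\frac1{1+\exp\big(2H+2\beta(3-2j)\big)} .
\]
This chain has the same gap as the full dynamics. Indeed, the construction of an increasing eigenfunction in Lemma \ref{lem:eigen} works with a field once $\sum_i\sigma_i$ is centered. Averaging that eigenfunction over permutations of the spins gives a nonconstant eigenfunction that depends only on $k$.

Fix $\beta$ and let $\varepsilon=e^{-2H}\to0$. At $\varepsilon=0$ the chain is a pure death chain, and $-L$ has the simple eigenvalues $0,1,2,3,4$. For the eigenvalue $1$, the right eigenvector is $g(k)=k$, and the left eigenvector is the functional $\phi\mapsto\phi(1)-\phi(0)$. First-order perturbation of a simple eigenvalue gives
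\begin{align*}
\lambda&=(-Lg)(1)-(-Lg)(0)+O(\varepsilon^2)\\
&=(1-q_0-3q_1)+4q_0+O(\varepsilon^2)\\
&=1-3\varepsilon\big(e^{-2\beta}-e^{-6\beta}\big)+O(\varepsilon^2).
\end{align*}
The last bracket equals $3/8$ at $\beta=\frac12\log2$ and $15/64$ at $\beta=\log2$. For all large $H$, the relaxation time is therefore strictly smaller at the larger of these two couplings. \hfill$\diamond$
\end{example}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}

\item Dommers, S., C. Giardin\`a, C. Giberti, R. van der Hofstad, and M. L. Prioriello (2016). ``Ising Critical Behavior of Inhomogeneous Curie--Weiss Models and Annealed Random Graphs.'' \emph{Communications in Mathematical Physics} 348.

\item Eldan, R., F. Koehler, and O. Zeitouni (2022). ``A Spectral Condition for Spectral Gap: Fast Mixing in High-Temperature Ising Models.'' \emph{Probability Theory and Related Fields} 182. arXiv:2007.08200.

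\item Kargin, V. (2011). ``Relaxation Time Is Monotone in Temperature in the Mean-Field Ising Model.'' arXiv:1103.0327.

\item Levin, D. A., Y. Peres, and E. L. Wilmer (2009). \emph{Markov Chains and Mixing Times}. American Mathematical Society.

\item Nacu, \c{S}. (2003). ``Glauber Dynamics on the Cycle Is Monotone.'' \emph{Probability Theory and Related Fields} 127, 177--185. arXiv:math/0305056.

\item Peres, Y., and P. Winkler (2013). ``Can Extra Updates Delay Mixing?'' \emph{Communications in Mathematical Physics} 323. arXiv:1112.0603.

\item Shirai, T. (2010). ``A Remark on Monotonicity for the Glauber Dynamics on Finite Graphs.'' \emph{Proceedings of the Japan Academy, Series A} 86.

\end{list}

\end{document}
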